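\documentclass[aps,prl,twocolumn]{revtex4}
\usepackage{amssymb,amsmath}
\newcommand{\av}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\sn}{\operatorname{sn}}
\begin{document}

\title{Exact dynamic freezing of ultracold bosons driven across the Mott transition}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study lattice bosons at integer filling whose hopping amplitude $J(t)>0$ takes them from the superfluid into the Mott phase and back, and find drives for which the return is exact. In three-state Gutzwiller theory a cosine drive freezes the state exactly at infinitely many frequencies. We then include quantum fluctuations at all momenta in the thermodynamic limit. In the large-$N$ rotor model in $d\ge2$ we determine all exponentially localized pulses that restore the ground state. They are multisoliton pulses, they all enter the Mott phase, and they can be arbitrarily deep and slow. For the physical two-component order parameter near the tip of the Mott lobe, we give a pulse that creates neither Higgs nor Goldstone pairs at Gaussian order. In both theories we also construct periodic drives with states that never heat.
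\end{abstract}

\maketitle

Ultracold atoms in optical lattices can be carried through the superfluid (SF) to Mott insulator (MI) transition while isolated from their surroundings \cite{exp1}. Because the gap closes there, the passage leaves quasiparticles behind, and a slow ramp reduces their density only as a power of its duration \cite{rev1}. Interference in a round trip modulates this density \cite{round}, numerical optimal control lowers it \cite{control}, and counterdiabatic driving removes it at the price of long-range couplings \cite{cd}. Another route is dynamic freezing, in which a cyclic drive leaves the state unchanged at special parameters. It is approximate for strong, fast drives \cite{das}. It is exact for protocols that reverse the sign of the whole Hamiltonian \cite{flat}, and for an abrupt switch to zero hopping lasting one revival time \cite{revival}. Mondal, Pekker, and Sengupta \cite{mps} found numerically that one slow cosine cycle of the hopping can nearly freeze the Bose-Hubbard model. Their mean-field mechanism needed a noninteger filling, their fluctuation corrections were short ranged, and pair production at finite momentum was left open. This last effect is the main obstacle, since a single function $J(t)$ must refocus a continuum of modes. For a free field with a prescribed time-dependent mass, reflectionless profiles are known to do so \cite{lm}. In an interacting superfluid, however, the masses are generated by the condensate and the fluctuations themselves. To our knowledge, no smooth drive of the hopping alone has been shown to refocus all these modes across the SF-MI transition.

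In this work we construct such drives. First, we prove that in the mean-field theory of Ref.~\cite{mps} the cosine drive freezes the state exactly at unit filling, for a sequence of frequencies $\omega_m^*\sim1/m$. Second, we treat fluctuations at all momenta self-consistently in the large-$N$ rotor model. There no cosine cycle freezes exactly. We find all exponentially localized pulses that do, and show that they include slow pulses whose midpoint state tends to any chosen MI ground state. Cutting a pulse off after a time $T$ leaves a residual energy that is exponentially small in $T$. Third, we give periodic drives with exactly periodic states. Finally, we return to the Bose-Hubbard model near the tip of the lobe and obtain a pulse, and periodic drives, that are transparent to the Higgs and Goldstone branches at once. The reflectionless and Lam\'e potentials that we use are classical \cite{km,ww}, and have been used before to build static solitons of large-$N$ sigma models \cite{ny}. What is new is that the hopping alone can generate them self-consistently in time.

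We consider the Hamiltonian
\begin{eqnarray}
{\mathcal H}&=&-J(t)\sum_{\langle{\bf r}{\bf r}'\rangle}(b^\dagger_{\bf r}b_{{\bf r}'}+{\rm h.c.})\nonumber\\
&&+\sum_{\bf r}\Big[-\mu\hat n_{\bf r}+\frac U2\hat n_{\bf r}(\hat n_{\bf r}-1)\Big]
\label{ham}
\end{eqnarray}
on a hypercubic lattice with $d\ge2$ and coordination number $z$, and set $\hbar=1$. We write $J_i$ for the initial hopping, $J_M$ for its value at mid-cycle, and $J_c$ for the critical value in the theory at hand, with $0<J_M<J_c<J_i$. We say that a state freezes if it returns to itself up to a global rotation $\exp(i\theta\sum_{\bf r}\hat n_{\bf r})$. At fixed particle number this rotation is an overall phase. In general it can be undone by a uniform shift of $\mu$ during the cycle.

We begin with the homogeneous Gutzwiller state $\prod_{\bf r}\sum_{n=0}^2 r_ne^{i\phi_n}|n\rangle$ of Ref.~\cite{mps}. The density is conserved, so the MI can be reached only at unit filling, where $r_0^2=r_2^2\equiv p$. With $\phi_s=\phi_0+\phi_2-2\phi_1$, the energy per site is $E=Up-zJp(1-2p)(3+2\sqrt2\cos\phi_s)-\mu$. The equations of motion $\dot p=\partial E/\partial\phi_s$ and $\dot\phi_s=-\partial E/\partial p$ are
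\begin{eqnarray}
\dot p&=&2\sqrt2\,zJ\,p(1-2p)\sin\phi_s,\nonumber\\
\dot\phi_s&=&-U+zJ(1-4p)(3+2\sqrt2\cos\phi_s).
\label{mf}
\end{eqnarray}
Here $zJ_c=(3-2\sqrt2)U$, and the ground state at $J_i$ has $\phi_s=0$ and $1-4p=J_c/J_i$. We take $J(t)=J_0+\delta J\cos\omega t$ with $J_0+\delta J=J_i$, $J_0-\delta J=J_M$ and $T=2\pi/\omega$. We assume $zJ_i(3-2\sqrt2)<U$, that is, $J_i\lesssim34J_c$.

The interval $0<p<1/2$ is invariant, so Eq.~\ref{mf} gives $|\dot\phi_s+U|\le UJ/J_c$. It also gives $\dot\phi_s<0$ at $\phi_s=\pi$, so $\phi_s<\pi$ at all times. From the time $t_c$ at which $J$ reaches $J_c$ until $T/2$, the phase decreases at least at the rate $U(1-J/J_c)$. Hence
\begin{equation}
-\frac{UT}{2}\Big(1+\frac{J_i}{J_c}\Big)\le\phi_s(T/2)\le\pi-bT,
\label{wind}
\end{equation}
where $b=(U/T)\int_{t_c}^{T/2}(1-J/J_c)dt$ is positive and independent of $T$. Now $\phi_s(T/2)$ is continuous in $T$ and vanishes as $T\to0$. For every integer $m\ge1$ there is therefore a period with $\phi_s(T/2)=-\pi m$. By Eq.~\ref{wind} its frequency obeys
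\begin{equation}
\frac{2b}{m+1}\le\omega_m^*\le\frac Um\Big(1+\frac{J_i}{J_c}\Big).
\label{freq}
\end{equation}
Since $J(T-t)=J(t)$, the pair $p(T-t)$, $-2\pi m-\phi_s(T-t)$ also solves Eq.~\ref{mf}. It agrees with the original solution at $T/2$, and hence at all times. Thus $p(T)=p(0)$ and $\phi_s(T)=-2\pi m$. The phases $\phi_n(T)$ are then linear in $n$ modulo $2\pi$, and the state freezes exactly. Such a reflection argument is familiar for a linear oscillator \cite{lm}. Here it gives freezing, in the sense defined above, at the filling for which Ref.~\cite{mps} reported none.

Next, we include fluctuations at all momenta. At large integer filling $\bar n$, Eq.~\ref{ham} reduces to the rotor model \cite{fisher}
\begin{equation}
L=\sum_{\bf r}\frac{\dot{\bf x}_{\bf r}^2}{4U}-\frac{\bar nJ(t)}{2}\sum_{\langle{\bf r}{\bf r}'\rangle}({\bf x}_{\bf r}-{\bf x}_{{\bf r}'})^2,
\label{rotor}
\end{equation}
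where ${\bf x}_{\bf r}$ has $N=2$ components and ${\bf x}_{\bf r}^2=N$. We study its limit $N\to\infty$, which keeps the feedback of the fluctuations at every value of $J/U$. The state is then specified by a condensate $\langle x^1\rangle=\sqrt N\Phi$ and by mode functions $g_{\bf k}$, whose constant phases are irrelevant. They obey the standard saddle-point equations \cite{largeN,cs}
\begin{eqnarray}
&&\ddot\Phi+\sigma\Phi=0,\qquad \ddot g_{\bf k}+(c^2q_{\bf k}^2+\sigma)g_{\bf k}=0,\nonumber\\
&&\Phi^2+2U\int_{\bf k}|g_{\bf k}|^2=1,\qquad {\rm Im}\,g_{\bf k}\dot g_{\bf k}^*=\tfrac12 .
\label{saddle}
\end{eqnarray}
Here $c(t)=\sqrt{2U\bar nJ(t)}$, $q_{\bf k}^2=2\sum_a(1-\cos k_a)$, and $\int_{\bf k}$ is the Brillouin zone average. Differentiating the constraint twice fixes the multiplier, $\sigma=\dot\Phi^2+2U\int_{\bf k}(|\dot g_{\bf k}|^2-c^2q_{\bf k}^2|g_{\bf k}|^2)$. So $J(t)$ and the initial state determine the evolution. We write $c_i$, $c_M$, $c_c$ for the values of $c$ at $J_i$, $J_M$, $J_c$. The critical value is $c_c=U\int_{\bf k}q_{\bf k}^{-1}$, which is finite for $d\ge2$. The SF ground state has $\sigma=0$, $\Phi_i^2=1-c_c/c_i$ and $|g_{\bf k}|^2=1/(2c_iq_{\bf k})$. The MI ground state has $\Phi=0$, $\sigma=c_M^2\gamma^2$ and
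\begin{equation}
|g_{\bf k}|^2=\frac1{2c_M\sqrt{q_{\bf k}^2+\gamma^2}},\quad c_M=\int_{\bf k}\frac{U}{\sqrt{q_{\bf k}^2+\gamma^2}}.
\label{mott}
\end{equation}

The key step is a change of variables that makes Eq.~\ref{saddle} linear. Define a new time by $d\tau=c\,dt$, with primes denoting $\tau$ derivatives, and put
\begin{equation}
g_{\bf k}=\frac{\chi(q_{\bf k},\tau)}{\sqrt{2cq_{\bf k}}},\qquad \Phi=\Phi_i\sqrt{\frac{c_i}{c}}\,\chi(0,\tau).
\label{change}
\end{equation}
Substitution gives
\begin{equation}
\chi''+[q^2+W(\tau)]\chi=0,\quad W=\frac{\sigma}{c^2}+c^{-3/2}\frac{d^2c^{-1/2}}{dt^2}.
\label{schr}
\end{equation}
Starting in the ground state means that $\chi\to e^{-iq\tau}$ as $\tau\to-\infty$. The constraint becomes
\begin{eqnarray}
c(\tau)&=&\av{|\chi(q,\tau)|^2},\label{drive}\\
\av{F}&\equiv&(c_i-c_c)F(0)+U\int_{\bf k}\frac{F(q_{\bf k})}{q_{\bf k}},\nonumber
\end{eqnarray}
where $\av{1}=c_i$. These relations can be read backward. We choose a real $W$, solve the linear equation for $\chi$, and take $c$ from Eq.~\ref{drive} and $\sigma$ from Eq.~\ref{schr}. The result solves Eq.~\ref{saddle} exactly. The hopping is positive, because a solution with nonzero Wronskian ${\rm Im}\,\chi\chi'^*=q$ never vanishes.

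We call a nonconstant drive a \emph{freezing pulse} if its solution approaches the ground state at $J_i$ as $\tau\to\pm\infty$, and $|W|\le Ce^{-\delta|\tau|}$ for some $C,\delta>0$. The bound holds whenever $\sigma$, $\dot J$ and $\ddot J$ are bounded and decay exponentially. At late times $\chi\to\alpha e^{-iq\tau}+\beta e^{iq\tau}$, where
\begin{equation}
\beta(q)=\frac{i}{2q}\int e^{-iq\tau}W(\tau)\chi(q,\tau)\,d\tau ,
\end{equation}
and mode ${\bf k}$ contains $|\beta(q_{\bf k})|^2$ quasiparticles. Freezing requires $\beta=0$ over the band $0<q<\sqrt{4d}$. The exponential bound makes $q\beta(q)$ analytic in a strip around the real axis, so $\beta$ then vanishes for all real $q$.

We now use two published results. A real potential with $\int(1+\tau^2)|W|d\tau<\infty$ is determined by its reflection coefficient together with the energies and norming constants of its finitely many bound states \cite{dt}. When the reflection coefficient vanishes, the potential has the following form \cite{km}. Take $0<\kappa_1<\dots<\kappa_\ell$ and $a_j>0$, and set $e_j=a_je^{\kappa_j\tau}$ and $A_{jl}=e_je_l/(\kappa_j+\kappa_l)$. Let $\psi$ solve $(1+A)\psi=e$. Then
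\begin{eqnarray}
W&=&2\,[\ln\det(1+A)]'',\qquad \chi=e^{-iq\tau}h(-iq),\nonumber\\
h(s)&=&1-\sum_j\frac{e_j\psi_j}{\kappa_j+s}.
\label{km}
\end{eqnarray}
The $\psi_j$ are the normalized bound states of $-\partial_\tau^2-W$, with energies $-\kappa_j^2$. Every such $W$ has $\beta=0$ and $\alpha=\prod_j(q-i\kappa_j)/(q+i\kappa_j)$. Since $\det(1+A)$ is a sum of exponentials with positive coefficients, $W$ is strictly positive and of order $e^{-2\kappa_1|\tau|}$ at both ends.

To evaluate Eq.~\ref{drive}, note that $|\chi|^2=h(s)h(-s)$ at $s=-iq$. This product is even and rational in $s$, and tends to one at infinity. The equation for $\psi$ says that $e_jh(\kappa_j)=\psi_j$, so the residue at $s=-\kappa_j$ is $-\psi_j^2$. Therefore
\begin{eqnarray}
|\chi(q,\tau)|^2&=&1-\sum_{j=1}^\ell\frac{2\kappa_j\psi_j^2(\tau)}{q^2+\kappa_j^2},\label{mod}\\
\sqrt{2U\bar nJ}&=&c_i-\sum_{j=1}^\ell2\kappa_j\psi_j^2(\tau)\,\av{(q^2+\kappa_j^2)^{-1}}.
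\label{main}
\end{eqnarray}
Conversely, for any $\ell\ge1$, $\kappa_j$ and $a_j$, this drive tends exponentially to $J_i$. Each $g_{\bf k}$ returns to its ground-state form, and $\Phi\to(-1)^\ell\Phi_i$. The sign is a global rotation by $\pi$.

Equation~\ref{main}, with $t=\int d\tau/c$, is our central result: \emph{the freezing pulses are exactly the drives of this form.} It has two immediate consequences. First, no nonconstant cycle of finite duration, with $J>0$ and $\ddot J$ bounded, restores the ground state exactly. If one did, its $W$ would vanish outside the cycle, whereas Eq.~\ref{km} is positive everywhere. This excludes the cosine drive at every frequency. Second, every freezing pulse enters the Mott phase. If $\chi(0,\tau)$ had no zero, it would be positive and strictly concave on the whole line, which is impossible. At a zero, Eqs.~\ref{drive} and \ref{mod} give $c=U\int_{\bf k}|\chi|^2/q_{\bf k}<c_c$. Crossing the transition is thus necessary for freezing.

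We now show that the pulses can be as deep and as slow as desired. The symmetric potential with $\kappa_j=j\kappa$ is the P\"oschl-Teller well $W=\ell(\ell+1)\kappa^2\sech^2\kappa\tau$. With $u=\tanh\kappa\tau$, it has $\chi(0,\tau)=P_\ell(-u)$ and $2\psi_j^2=j\kappa w_j$, where
\begin{equation}
w_j(u)=(2-\delta_{j0})\frac{(\ell-j)!}{(\ell+j)!}\,[P_\ell^j(u)]^2
\end{equation}
and $P_\ell^j$ are Legendre functions. Equation~\ref{mod} at $q=0$ gives $\sum_{j=0}^\ell w_j=1$. Hence
\begin{eqnarray}
|\chi|^2&=&w_0+\sum_{j\ge1}\frac{w_j\,q^2}{q^2+j^2\kappa^2},\nonumber\\
c(\tau)&=&c_iw_0+U\sum_{j\ge1}w_j\int_{\bf k}\frac{q_{\bf k}}{q_{\bf k}^2+j^2\kappa^2}.
\label{pt}
\end{eqnarray}
For odd $\ell$ we have $w_0(0)=0$, so $c(0)$ decreases strictly from $c_c$ to $0$ as $\kappa$ runs from $0$ to $\infty$. For every $J_i$, every $J_M$ and every odd $\ell$, there is thus exactly one rate $\kappa_\ell^*$ at which the pulse has midpoint $J_M$.

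The slow limit follows from two classical formulas \cite{ww}. The addition theorem gives $\sum_jw_j(0)\cos j\theta=P_\ell(\cos\theta)$, and Mehler's formula gives $P_\ell(\cos(s/\ell))\to(2/\pi)\int_0^{\pi/2}\cos(s\sin\vartheta)d\vartheta$. The weights $w_j(0)$, placed at the points $j/\ell$, therefore converge to the distribution of $\sin\vartheta$ with $\vartheta$ uniform on $[0,\pi/2]$. If $\ell\to\infty$ with $\ell\kappa\to\gamma$, then for $q>0$
\begin{equation}
|\chi(q,0)|^2\to\frac2\pi\int_0^{\pi/2}\!\!\frac{q^2\,d\vartheta}{q^2+\gamma^2\sin^2\vartheta}=\frac{q}{\sqrt{q^2+\gamma^2}}.
\label{limit}
\end{equation}
Since $|\chi|\le1$, the limit can be taken inside Eq.~\ref{drive}, which becomes the gap equation in Eq.~\ref{mott}. By monotonicity in $\kappa$, $\ell\kappa_\ell^*$ converges to the solution $\gamma$ of that equation. The width of the pulse thus grows in proportion to $\ell$, and the rates $\kappa_\ell^*\simeq\gamma/\ell$ play the role of the frequencies $\omega_m^*$. At the midpoint, $d|g_{\bf k}|^2/dt=0$ by symmetry, $\Phi=0$, and $\dot\Phi\propto\kappa_\ell^*P_\ell'(0)=O(\ell^{-1/2})$. By Eq.~\ref{limit}, the midpoint state therefore tends, mode by mode, to the MI ground state at $J_M$. The system becomes a Mott insulator and yet comes back with no excitations.

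The infinite tails of a pulse can be removed at little cost. Set $W$ to zero for $|\tau|>\tau_0$, start in the ground state at $-\tau_0$, and use the drive given by Eq.~\ref{drive} for the resulting solution $\tilde\chi$. At $\tau_0$, reset the hopping to $J_i$. The difference $D=\tilde\chi-\chi$ obeys $D''+(q^2+\tilde W)D=(W-\tilde W)\chi$, where $\tilde W$ is the truncated potential. Using $|\chi|\le1$ and $|\sin qs|\le q|s|$, we get
\begin{equation}
|D(\tau)|\le\int_{-\infty}^\tau(\tau-s)\big[W-\tilde W+W|D|\big](s)\,ds .
\end{equation}
Insert $\tau-s\le(1+|\tau|)(1+|s|)$ and apply Gronwall's inequality to $|D|/(1+|\tau|)$. This shows that $D$, and then $D'$, is $O(\epsilon)$ on $|\tau|\le\tau_0$, uniformly in $q$, where $\epsilon=\tau_0^2e^{-2\kappa_1\tau_0}$. Integrating Eq.~\ref{schr} from $+\infty$ shows that $\chi$ and $\chi'$ at $\tau_0$ differ from $\alpha e^{-iq\tau}$ and its derivative by $O(\epsilon)$ as well. So $c-c_i$ and $c'$ are $O(\epsilon)$ at $\tau_0$. The residual energy per site and component is
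\begin{eqnarray}
Q&=&\frac{\dot\Phi^2}{4U}+\frac12\int_{\bf k}|\dot g_{\bf k}+ic_iq_{\bf k}g_{\bf k}|^2\nonumber\\
&=&\frac{c}{4U}\av{|\tilde\chi'-\tfrac{c'}{2c}\tilde\chi+iq\tfrac{c_i}{c}\tilde\chi|^2}=O(\epsilon^2).
\end{eqnarray}
The duration is $T=2\tau_0/c_i+O(1)$, so for any fixed pulse
\begin{equation}
Q=O\big(T^4e^{-2\kappa_1c_iT}\big).
\label{res}
\end{equation}
This replaces the power law of a slow ramp.

Exact freezing with a finite period is also possible, if the initial state is slightly dressed. Let $\sn=\sn(\kappa\tau|\zeta)$ be the Jacobi function with parameter $0<\zeta<1$ and quarter period $K$, and choose the Lam\'e potential \cite{ww}
\begin{equation}
W=\kappa^2(1+\zeta-2\zeta\sn^2).
\label{lame}
\end{equation}
At $q=0$, Eq.~\ref{schr} is solved by $\sn$. For $q>0$, put $S=\zeta\kappa^2\sn^2$, $y=q^2+S$ and $G(S)=S(\zeta\kappa^2-S)(\kappa^2-S)$. The function
\begin{equation}
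\chi=\sqrt{\frac{qy}{\Omega}}\;e^{-i\Omega\int d\tau/y},\qquad\Omega^2=-G(-q^2)>0,
\label{bloch}
\end{equation}
has the required Wronskian. It solves Eq.~\ref{schr} if $yy''/2-y'^2/4+(q^2+W)y^2=\Omega^2$. Now $y'^2=4G$, $y''=2G_S$ and $q^2+W=y-G_{SS}/2$, where subscripts denote derivatives. The left side is therefore the Taylor expansion of $-G(S-y)=\Omega^2$, as needed.

With $\Phi=B\sn/\sqrt c$, the constraint in Eq.~\ref{saddle} reads $c=B^2\sn^2+U\int_{\bf k}y/\Omega$. This is the drive
\begin{equation}
\sqrt{J}=\sqrt{J_M}+\big(\sqrt{J_i}-\sqrt{J_M}\big)\sn^2(\kappa\tau|\zeta),
\label{periodic}
\end{equation}
provided that $c_M=U\int_{\bf k}q_{\bf k}^2/\Omega$ and $B^2=c_i-U\int_{\bf k}\rho/q_{\bf k}$, where $\rho^2=(q^2+\zeta\kappa^2)/(q^2+\kappa^2)$. The first condition fixes $\kappa$ uniquely for any $J_M<J_c$. The second can always be met, because $\rho\le1$. In each period $\Phi$ changes sign and each $g_{\bf k}$ acquires only a phase. The state thus freezes after every cycle and never heats.

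At the times when $J=J_i$, we have $\dot\Phi=0$, and $|g_{\bf k}|^2=\rho/(2c_iq_{\bf k})$ is stationary. The quasiparticle number relative to the SF ground state is then
\begin{equation}
n_{\bf k}=\frac{(1-\rho)^2}{4\rho}\le\frac{(1-\sqrt\zeta)^2}{4\sqrt\zeta}.
\end{equation}
As $\zeta\to1$, we have $1-\zeta\simeq16e^{-2K}$, and the period is $T=2K/(\kappa c_i)+O(1)$. So $n_{\bf k}=O(e^{-2\kappa c_iT})$ for all ${\bf k}$. Period-doubled states whose modes fit inside one Floquet band were found numerically in the driven $O(\infty)$ model by Chandran and Sondhi \cite{cs}. Equation~\ref{periodic} gives states of this kind in closed form, exponentially close to the ground state.

Finally, we return to $N=2$ and unit filling. Near the tip of the lobe, the Bose-Hubbard model is described by \cite{fisher,tip}
\begin{equation}
{\mathcal L}=|\dot\Psi|^2-v^2|\nabla\Psi|^2-r(t)|\Psi|^2-\frac\lambda2|\Psi|^4 .
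\label{gl}
\end{equation}
The coefficient $r$ follows by decoupling the hopping with the field $\Psi$. At frequency $\nu$ and zero momentum, the quadratic kernel is $2/(U-\mu-\nu)+1/(\mu+\nu)-1/(zJ)$. At the tip, $\mu=(\sqrt2-1)U$, the term linear in $\nu$ cancels. To leading order in $J-J_c$, and with the mean-field $J_c$, one finds
\begin{equation}
r=(3\sqrt2-4)\,U^2\,(J_c-J)/J_c .
\end{equation}
Write $\Psi=\Psi_0(t)+\delta\Psi$ with $\Psi_0$ real. At Gaussian order, $\ddot\Psi_0+m_G^2\Psi_0=0$. The Goldstone modes ${\rm Im}\,\delta\Psi$ and the Higgs modes ${\rm Re}\,\delta\Psi$ have squared frequencies $v^2k^2+m_G^2$ and $v^2k^2+m_H^2$, where
\begin{equation}
m_G^2=r+\lambda\Psi_0^2,\qquad m_H^2=r+3\lambda\Psi_0^2 .
\label{masses}
\end{equation}
The condensate and the Goldstone modes obey Eq.~\ref{schr} with $\tau=t$, $q=vk$ and $W=m_G^2$. A freezing pulse must therefore again have $W$ of the form of Eq.~\ref{km}. It cannot have finite duration, and it must enter the Mott phase, since $r=W>0$ at a zero of $\Psi_0$. The new difficulty is that the same $r(t)$ must also be transparent to the Higgs branch.

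Let $r=-r_0$ initially, so that the Higgs gap is $\Delta_H=\sqrt{2r_0}$. For one soliton, $m_G^2=2\kappa^2\sech^2\kappa t$ and $\Psi_0=-\sqrt{r_0/\lambda}\tanh\kappa t$. Equation~\ref{masses} then gives
\begin{equation}
m_H^2=2r_0+2(\kappa^2-r_0)\sech^2\kappa t .
\end{equation}
At $\kappa^2=r_0$ the Higgs mass is constant, so the Higgs modes are not driven at all. The required drive is $r=m_G^2-\lambda\Psi_0^2=-r_0(1-3\sech^2\kappa t)$, or
\begin{equation}
J(t)=J_i-3(J_i-J_c)\sech^2\big(\Delta_Ht/\sqrt2\big).
\label{bh}
\end{equation}
This pulse reaches $J_M=J_c-2(J_i-J_c)$, inside the Mott phase. It restores the condensate and creates no pairs in either branch at any momentum. Its form does not depend on $\lambda$, $v$ or $d$.

The same cancellation holds for the periodic drive
\begin{equation}
r=\kappa^2\big[1+\zeta-3\zeta\sn^2(\kappa t|\zeta)\big],\quad \Psi_0=\kappa\sqrt{\zeta/\lambda}\,\sn(\kappa t|\zeta).
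\label{bhper}
\end{equation}
Here $m_H^2=\kappa^2(1+\zeta)$ is constant, and $m_G^2$ equals Eq.~\ref{lame}. The state with the Higgs modes in their vacuum and the Goldstone modes given by Eq.~\ref{bloch} freezes after every period $2K/\kappa$. For $1/2<\zeta<1$ the drive crosses the transition, with $(J_c-J_M)/(J_i-J_c)=(1+\zeta)/(2\zeta-1)$. This ratio takes every value greater than $2$.

These results are exact within the three theories stated, but not for Eq.~\ref{ham} at arbitrary parameters. Equations~\ref{bh} and \ref{bhper} require $|J-J_c|\ll J_c$ and weak non-Gaussian fluctuations, as in $d=3$ or at large $z$. We have not cancelled the processes of higher order in $\lambda$, or the $1/N$ corrections to Eq.~\ref{main}. Nor have we treated a trap, or decided whether pulses with $\ell>1$ can also be transparent to the Higgs branch.

An experimental test could use a three-dimensional lattice in a box potential at unit filling. The only inputs to Eq.~\ref{bh} are $J_c$ and $\Delta_H$, and the latter can be measured by lattice modulation \cite{endres}. For $J_i=1.1J_c$, the leading-order formulas give $\Delta_H\simeq0.22U$, $J_M=0.8J_c$ and a pulse width $\sqrt2/\Delta_H\simeq6.4/U$. The condensate peak should vanish at the center of the pulse and then recover without amplitude oscillations. The heating should show a minimum as the width is scanned through this value. Unlike the global phase that sets the freezing frequencies of Ref.~\cite{mps}, these signatures can be seen in a single cloud.

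In conclusion, a drive of the hopping alone can take lattice bosons into the Mott phase and back without creating pairs at any momentum. In the large-$N$ rotor model, Eq.~\ref{main} lists all exponentially localized drives that do so, and they exist for every depth and for arbitrarily long durations. Near the tip of the Bose-Hubbard lobe, Eq.~\ref{bh} achieves the same for the Higgs and Goldstone modes together at Gaussian order. Both constructions have periodic versions with states that freeze after every cycle.

\end{document}
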